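\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hem}{\operatorname{Hem}}
\newcommand{\dv}{\operatorname{div}}

\title{The Hausdorff measure singles out hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert geometry, Hausdorff measure, minimal submanifolds, projective metric, Funk transform, Crofton formula}

\begin{document}

\begin{abstract}
We prove that the $k$-planes of an $n$-dimensional Hilbert geometry, $2\le k\le n-1$, are extremal for the Hausdorff measure only when the geometry is hyperbolic. Neither smoothness nor strict convexity is assumed. This solves a problem of \'Alvarez Paiva and Berck, and the proof shows that no other Hilbert geometry has a Crofton formula for the Hausdorff area of hypersurfaces. We also extend their main theorem from one family of metrics on $\R^3$ to all analytic, rotationally invariant projective metrics.
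\end{abstract}

\maketitle

\section{Introduction}

If straight lines are the shortest curves of a metric, one expects planes to be its surfaces of least area. For the Hausdorff measure of a normed space this was confirmed by Busemann \cite{Bu2} for hyperplanes and by Burago and Ivanov \cite{BI} for two-dimensional planes. For the Holmes--Thompson volume, Berck \cite{Be} proved that every totally geodesic submanifold of a Finsler manifold is extremal. However, \'Alvarez Paiva and Berck \cite{AB} discovered that the metrics
\[
\varphi_\lambda(x,v)=\frac{(1+\lambda^2|x|^2)|v|^2+\lambda^2\ip xv^2}{|v|},\qquad \lambda\ne0,
\]
on $\R^3$, whose geodesics are lines, have planes that are not extremal for the Hausdorff measure. They then asked whether hyperbolic space is the only Hilbert geometry in which hyperplanes minimize this measure. We know of no earlier answer, even for smooth domains.

\begin{definition}
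Let $K\subset\R^n$ be a {\it convex domain}, that is, a nonempty bounded open convex set. Put $\rho(x,v)=\sup\{r:x+rv\in K\}$ and $F_\pm(x,v)=1/\rho(x,\pm v)$. The {\it Hilbert metric\/} of $K$ is $F=(F_++F_-)/2$.
\end{definition}

This metric need not be differentiable, so we adopt a weak notion of extremality. A $k$-plane is {\it extremal\/} if, under the flow of any smooth compactly supported vector field on the domain, the change $a(t)$ in its $k$-dimensional Hausdorff measure satisfies $\liminf_{t\to0^+}a(t)/t\ge0$. For smooth metrics this says that the first variation vanishes.

\begin{thmA}
Let $K\subset\R^n$ be any convex domain with its Hilbert metric, and let $2\le k\le n-1$. The following are equivalent:
\begin{enumerate}
\item $K$ is an ellipsoid;
\item every flat $k$-disc in $K$ minimizes the Hausdorff measure among the smooth discs in $K$ with the same boundary;
\item almost every $k$-plane meeting $K$ is extremal.
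\end{enumerate}
\end{thmA}

The proof also shows that the ellipsoid is the only domain with a Crofton formula for the Hausdorff area of hypersurfaces, even if signed measures are allowed. Schneider studied this question for normed spaces \cite{S1}, and showed that polytopal Hilbert geometries do have Crofton formulas for the Holmes--Thompson area \cite{S2}.

Our second result contains the main theorem of \cite{AB}, and its proof needs no machine computation. All norms in this paper are symmetric.

\begin{thmB}
Let $F$ be a real-analytic, $O(n)$-invariant Finsler metric on $\R^n$, or on a ball centered at the origin, whose geodesics are lines. Let $2\le k\le n-1$. All $k$-planes are extremal for the Hausdorff measure if and only if $F$ is Riemannian.
\end{thmB}

Both theorems start from a formula for the mean curvature of a hyperplane, which we derive in Section~\ref{s-mean} from the differential equation of \cite{AB}. Theorem~B follows in Section~\ref{s-rot}. In Section~\ref{s-ell} we show that a domain with extremal hyperplanes is an ellipsoid as soon as one of its sections is, and this quickly settles the smooth case. The real difficulty lies with rough domains, whose curvature may vanish almost everywhere. For these we read the vanishing of the mean curvature as a nonlocal equation for the boundary. In Section~\ref{s-S} we show that its symbol degenerates only on ellipsoidal sections, and in Section~\ref{s-reg} that in the absence of such sections the boundary would be smooth. Section~\ref{s-end} assembles the proof.

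\section{The mean curvature of a hyperplane}\label{s-mean}

Unless stated otherwise, $k=n-1\ge2$. The symbols $\nabla$ and $\partial_e$ denote the gradient and the directional derivative in the variable $v$, and $S$ is the unit sphere of $\R^n$.

\begin{definition}
A {\it projective metric\/} on an open convex set $U\subset\R^n$ is a family of norms $F(x,\cdot)$ for which there is a function $P(x,v)$, odd and homogeneous of degree one in $v$, such that $F$ and $P$ are locally Lipschitz and
\begin{equation}\label{hamel}
\nabla_xF=\nabla(PF)\quad\text{almost everywhere.}
\end{equation}
\end{definition}

For a smooth metric whose geodesics are lines, \eqref{hamel} is a classical form of Hamel's equations, with $P=\ip v{\nabla_xF}/2F$. Hilbert metrics are also projective. Indeed, if $y=x+\rho(x,v)v$ is a {\it smooth point\/} of $\partial K$, meaning that it has a unique outer unit normal $\nu$, then $F_+$ is differentiable at $(x,v)$. We have
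\begin{equation}\label{funk}
\nabla F_+=\frac{\nu}{\ip\nu{y-x}},\qquad \nabla_xF_\pm=\pm F_\pm\nabla F_\pm
\end{equation}
at points of differentiability; the second identity is Okada's \cite{Ok}. Hence \eqref{hamel} holds with $P=(F_+-F_-)/2$.

Let $Rh(\xi)=\int_{S\cap\xi^\perp}h$ be the Funk transform in the variable $v$. For $\xi\in S$ set
\[
G=F^{-k},\qquad A=RG,\qquad b=R(P\nabla G),\qquad N=\xi+A^{-1}R(v\,\partial_\xi G).
\]
In the last expression the derivative is taken in the direction $\xi$ at which the transform is evaluated. Extend $A$ to be homogeneous of degree $-1$ in $\xi$. By Busemann's theorem \cite{Bu1}, the Hausdorff measure of a hypersurface with unit normal $\xi$ is the integral of $\Phi=k\epsilon_k/A$ against Euclidean area, where $\epsilon_k$ is the volume of the Euclidean $k$-ball. The function $\Phi$ is locally Lipschitz.

We first extend the criterion of \cite[Section 4]{AB} to this regularity.

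\begin{proposition}\label{weak}
If almost every hyperplane is extremal, then
\begin{equation}\label{EL}
\dv_x\nabla_\xi\Phi=0\quad\text{in the sense of distributions.}
\end{equation}
\end{proposition}

\begin{proof}
By the theorems of Rademacher and Fubini, for almost every hyperplane $H$, with unit normal $\xi$, the function $\Phi$ is differentiable at $(x,\xi)$ for almost every $x\in H$. The first variation of $H$ along a field $\psi\xi$, $\psi\in C_c^\infty(U)$, then exists by dominated convergence. It equals
\[
\int_H\psi\ip\xi{\nabla_x\Phi}-\ip{\nabla_H\psi}{\nabla_\xi\Phi},
\]
where $\nabla_H$ is the gradient along $H$, and it vanishes if $H$ is extremal. Integrate over the hyperplanes parallel to $H$, integrate the first term by parts, and use $\Phi=\ip\xi{\nabla_\xi\Phi}$. The result is $\int_U\ip{\nabla_x\psi}{\nabla_\xi\Phi}\,dx=0$ for almost every $\xi$.
\end{proof}

The left side of \eqref{EL} is, up to normalization, the mean curvature of the hyperplane $x+\xi^\perp$ in the sense of Shen \cite{Sh2}. It turns out to involve only first derivatives.

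\begin{theorem}\label{formula}
For every projective metric, $\dv_x\nabla_\xi\Phi=-2n\,\Phi A^{-1}\ip bN$ on $U\times S$.
\end{theorem}

\begin{proof}
If $h$ is homogeneous of degree $1-k$, the divergence theorem on an annulus in $\xi^\perp$ gives
\begin{equation}\label{parts}
\int_{S\cap\xi^\perp}\partial_eh=0\qquad(e\perp\xi).
\end{equation}
From \eqref{hamel} we get $\nabla_xG=nP\nabla G-k\nabla(PG)$ and $\ip v{\nabla_xG}=-2kPG$. With $q=R(\partial_\xi(PG))$, it follows from \eqref{parts} that
\begin{equation}\label{Ax}
\nabla_xA=nb-kq\,\xi .
\end{equation}
Rotating $\xi$ shows that $\nabla_\xi A=-A\xi-R(v\,\partial_\xi G)=-AN$. Therefore
\[
\dv_x\nabla_\xi A=-R\big(\partial_\xi\ip v{\nabla_xG}\big)=2kq .
\]
The first equality is linear in $G$, so it is valid for distributions. Thus $\nabla_\xi A$ is a locally bounded field with locally bounded divergence, and the product rule applies to $A^{-2}\nabla_\xi A$. Since $\ip\xi N=1$, it gives
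\[
\dv_x\nabla_\xi A^{-1}=-A^{-2}\big(2kq+2\ip{nb-kq\xi}N\big)=-2nA^{-2}\ip bN.\qedhere
\]
\end{proof}

Let $\ell=-A^{-1}(b-\ip b\xi\xi)$. By \eqref{parts}, $R(v\,\partial_eG)=-Ae$ for $e\perp\xi$. Comparing tangential and normal components, we obtain
\begin{equation}\label{vector}
R\big((P-\ip\ell v)\nabla G\big)=\ip bN\,\xi .
\end{equation}
Here $\ell=\ell(x,\xi)$ is constant in the integration. If $P$ is replaced by a linear function of $v$, then $P=\ip\ell v$ on $\xi^\perp$. Hence $\ip bN$ does not change when a linear function is added to $P$.

\section{Rotationally invariant metrics}\label{s-rot}

\begin{proof}[Proof of Theorem B]
Totally geodesic submanifolds of a Riemannian manifold are extremal. For the converse we may assume that $k=n-1$, since a point and two tangent vectors always lie in a linear subspace of dimension $k+1$. Then $\ip bN=0$ everywhere.

We claim that at each $x\ne0$ either $F(x,\cdot)$ is Euclidean or $P(x,\cdot)$ is linear. Suppose neither holds. Place $x$ on the last axis and write $v=(v',v_n)$. After rescaling the axis and its orthogonal complement, and discarding a linear term of $P$, symmetry and analyticity give
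\[
F^2=|v|^2+c\,\frac{v_n^{2j+2}}{|v'|^{2j}}+O(v_n^{2j+4}),\qquad
P=c'\,\frac{v_n^{2i+1}}{|v'|^{2i}}+O(v_n^{2i+3}),
\]
with $i,j\ge1$ and $cc'\ne0$. Take $\xi=\cos\theta\,e_n-\sin\theta\,e_k$ and $e=\cos\theta\,e_k+\sin\theta\,e_n$. On $S\cap\xi^\perp$ we have $v_n=\tau\sin\theta$, where $\tau=\ip ve$. To leading order as $\theta\to0$,
\[
P\sim c'(\theta\tau)^{2i+1},\qquad \partial_\xi G\sim-k(j+1)c\,(\theta\tau)^{2j+1},\qquad \nabla G\sim-kv .
\]
If $m_l$ is the mean of $\tau^{2l}$ over $S\cap\xi^\perp$, it follows that
\[
A^{-1}\ip bN=-k(j+1)cc'\big(m_{i+j+1}-k\,m_{i+1}m_{j+1}+o(1)\big)\theta^{2i+2j+2}.
\]
Chebyshev's inequality for the probability density $k\tau^2$ gives $m_{i+j+1}>k\,m_{i+1}m_{j+1}$. This contradiction proves the claim.

Both alternatives are closed conditions, so one of them holds on an open set, and then everywhere by analyticity. In the first case we are done. In the second, \eqref{hamel} shows that along any curve $x(t)$ the linear equation $\dot v=-P(x,v)\dot x-P(x,\dot x)v$ preserves $F(x,v)$. All tangent spaces are then linearly isometric to the one at the origin, which is Euclidean by symmetry.
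\end{proof}

\section{Ellipsoidal sections}\label{s-ell}

From now on $F$ is the Hilbert metric of a convex domain $K$. All hyperplanes whose sections we consider are understood to meet $K$.

\begin{definition}
The domain $K$ is {\it critical\/} if \eqref{EL} holds for each of its bounded projective images. A hyperplane $H$ is {\it regular\/} if almost every point of $H\cap\partial K$, for $(k-1)$-dimensional measure, is a smooth point of $\partial K$.
\end{definition}

Projective maps are isometries of Hilbert metrics. By Proposition~\ref{weak}, $K$ is therefore critical if almost every hyperplane is extremal.

Almost every point of $\partial K$ is smooth. So almost every hyperplane with a given direction, or through a given point of $K$, is regular. Outer normals are continuous at smooth points. By \eqref{funk} and dominated convergence, $b$ and $N$ are continuous on the set of pairs $(x,\xi)$ for which $x+\xi^\perp$ is regular. For a critical domain, Theorem~\ref{formula} thus yields
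\begin{equation}\label{crit}
\ip bN=0\quad\text{at every point of every regular hyperplane.}
\end{equation}

\begin{theorem}\label{one}
A critical domain with one ellipsoidal hyperplane section is an ellipsoid.
\end{theorem}

The reason is that \eqref{crit} propagates central symmetry.

\begin{lemma}\label{gronwall}
If a hyperplane section of a critical domain is centrally symmetric, so are all sections parallel to it.
\end{lemma}

\begin{proof}
Write $x=(w,t)$, the sections being horizontal, and let $\xi=e_n$. Put
\[
\beta=\tfrac12\log(F_+/F_-),\qquad E(x)=\int_{S\cap\xi^\perp}G\,\log\cosh\beta .
\]
The function $E$ is nonnegative and locally Lipschitz. It vanishes exactly when the horizontal section through $x$ is symmetric about $x$. By \eqref{funk}, $\nabla_x\beta=\nabla F$, and clearly $\tanh\beta=P/F$. At each point of a regular horizontal hyperplane, $E$ is differentiable by dominated convergence, with
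\[
\nabla_xE=-\frac bk+\int_{S\cap\xi^\perp}(\log\cosh\beta)\,\nabla_xG .
\]
By \eqref{crit}, $|\ip N{\nabla_xE}|\le CE$ at these points, with $C$ locally uniform.

Suppose that $E(w_0,t_0)=0$. Let $m(t)$ be the minimum of $E(\cdot,t)$ on a small closed ball around $w_0$. A bounded section has at most one center, so for $t$ near $t_0$ the minimum is attained at an interior point $w_t$. The function $m$ is Lipschitz, and for almost every such $t$ we have $\nabla_xE(w_t,t)=m'(t)\xi$. As $\ip N\xi=1$, we get $|m'|\le Cm$, and so $m=0$ near $t_0$. The set of heights of symmetric sections is thus open. It is also closed in the interval of all heights.
\end{proof}

The passage from symmetric sections to ellipsoids goes back to Brunn, Blaschke, and Olovjanischnikoff. We include a proof of the version we need.

\begin{proof}[Proof of Theorem~\ref{one}]
Let $K\cap H$ be an ellipsoid. Let $\mathcal O$ be the open set of hyperplanes $H'$ that meet $K$ and satisfy $H'\cap H\cap\overline K=\emptyset$. We first show that they all cut ellipsoids.

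Given $H'\in\mathcal O$, send to infinity a projective hyperplane that contains $H\cap H'$ and misses $\overline K$. The two sections become parallel, and $K\cap H$ is still an ellipsoid. By Lemma~\ref{gronwall}, $K\cap H'$ is centrally symmetric in the affine space $H'\setminus H$.

Now send $H$ to infinity instead. In this chart all members of $\mathcal O$ cut bounded, centrally symmetric sections. Each component of $K\setminus H$ is convex, and its recession cone has nonempty interior. Let $H'\in\mathcal O$ be regular, and let $K^+$ be the component it meets. Choose coordinates $(w,z)$ so that $H'=\{z=0\}$, the section $L=K\cap H'$ is centered at the origin, and $e_n$ is interior to the recession cone of $K^+$. Let $g(w,z)$ be the gauge of $K^+$ and $g_0=g(\cdot,0)$. For almost every $w\in\partial L$, both $w$ and $-w$ are smooth points, and
\[
q(w):=-g_z(w,0)-g_z(-w,0)>0
\]
by the choice of $e_n$.

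For $a\in\R^k$ and small $t$, put $g_t(w)=g(w,t\ip aw)$. The set $\{g_t<1\}$ is symmetric about its centroid $c_t=O(t)$. Hence
\[
g_t\big(2c_t-w/g_t(w)\big)=1 .
\]
Choose a sequence $t\to0$ along which $2c_t/t$ has a limit $M_a$. Expanding to first order gives $q(w)\ip aw=\ip{\nabla g_0(w)}{M_a}$. Letting $a$ run over a basis, we find a matrix $M$ with $q(w)w=M\nabla g_0(w)$ for almost every $w\in\partial L$.

These vectors span $\R^k$, so $M$ has an inverse $B$. Euler's identity gives $q(w)\ip w{Bw}=1$. Since $q$ is bounded, the form $\ip w{Bw}$ is positive definite, and $\nabla\log g_0=Bw/\ip w{Bw}$ almost everywhere in $\R^k$. If $B'$ is the skew part of $B$, this reads
\[
\nabla\log\frac{g_0}{\sqrt{\ip w{Bw}}}=\frac{B'w}{\ip w{Bw}} .
\]
The smooth field on the right must have integral zero along every circle centered at the origin, which forces $B'=0$. So $L$ is an ellipsoid. By density the same holds for every $H'\in\mathcal O$.

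In the original chart, choose $H'\ne H$ parallel to $H$. It cuts an ellipsoid. Applying the result just proved to $H'$, we see that every hyperplane close to $H$ cuts an ellipsoid. The hyperplanes with ellipsoidal sections therefore form an open and closed subset of the connected space of hyperplanes meeting $K$. All sections are ellipsoids, and it is classical that $K$ is then an ellipsoid \cite[\S16]{Bu3}.
\end{proof}

A small smooth piece of the boundary is enough to produce the first section.

\begin{proposition}\label{smooth}
If $K$ is critical and some open subset of $\partial K$ is $C^\infty$ with positive Gaussian curvature, then $K$ is an ellipsoid.
\end{proposition}

\begin{proof}
Near any point of that subset there are affine coordinates in which
\[
K=\{z>\tfrac12|w|^2+C(w)+O(|w|^4)\}.
\]
A shear $w\mapsto w+za$ makes the cubic $C$ harmonic. It is then a fixed multiple of the Fubini--Pick form at the point. Rescaling $w$ by $\varepsilon$ and $z$ by $\varepsilon^2$ turns the boundary into the graph of $\frac12|w|^2+\varepsilon C(w)+O(\varepsilon^2)$, with the error measured in $C^1$ on compact sets.

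Take $x=(0,\frac12)$ and $\xi=e_n$. For $v\in S\cap\xi^\perp$ we have $\rho=1-\varepsilon C(v)+O(\varepsilon^2)$, and \eqref{funk} gives $\partial_\xi F_+=-1+\varepsilon C(v)+O(\varepsilon^2)$. Since $C$ is odd,
\begin{gather*}
F=1+O(\varepsilon^2),\qquad \nabla F=v+O(\varepsilon),\\
P=\varepsilon C+O(\varepsilon^2),\qquad \partial_\xi F=\varepsilon C+O(\varepsilon^2).
\end{gather*}
A harmonic cubic is orthogonal to linear functions, so the tangential part of $b$ is $O(\varepsilon^2)$. Also $N=\xi+O(\varepsilon)$. Therefore
\[
0=\ip bN=-k\varepsilon^2\int_{S\cap\xi^\perp}C^2+O(\varepsilon^3),
\]
and $C=0$. By the theorem of Maschke, Pick, and Berwald \cite[Chapter II]{NS}, a nondegenerate hypersurface of dimension at least two with vanishing Fubini--Pick form is locally a quadric. Small sections of $K$ near our point are thus ellipsoids, and Theorem~\ref{one} applies.
\end{proof}

\section{The $S$-curvature of a section}\label{s-S}

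The coefficient $\ell$ in \eqref{vector} is more regular than its definition suggests. Let $\Hem h(\xi)$ be the integral of $h$ over the hemisphere $\ip v\xi>0$. The field $P(\partial_iG\,e_j-\partial_jG\,e_i)$ is homogeneous of degree $1-n$, and the second derivatives cancel in its divergence. The divergence theorem on a half-annulus, applied to smooth approximations of $P$ and $G$, gives
\[
b_i\xi_j-b_j\xi_i=\Hem(\partial_iP\,\partial_jG-\partial_jP\,\partial_iG)
\]
for almost every $\xi$, and so on all regular hyperplanes. Consequently
\begin{equation}\label{ell}
\ell_i=-A^{-1}\sum_j\xi_j\Hem(\partial_iP\,\partial_jG-\partial_jP\,\partial_iG).
\end{equation}
By dominated convergence, this formula extends $\ell$ continuously to $K\times S$. By \eqref{Ax}, the gradient of $\log A$ along a regular hyperplane is $-n\ell$. Integrating along segments and passing to the limit, we get the same on every hyperplane. Define
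\[
\sigma(x,v,\xi)=P(x,v)-\ip{\ell(x,\xi)}v .
\]
For $v\perp\xi$, the quantity $n\sigma$ is Shen's $S$-curvature \cite{Sh1} of the section $K\cap(x+\xi^\perp)$. The next result does not require $K$ to be critical.

\begin{theorem}\label{nondeg}
Let $y_0\in\partial K$, and let $L=K\cap(y_0+\xi^\perp)$ be nonempty. If $\sigma(x,y_0-x,\xi)=0$ for all $x\in L$, then $L$ is an ellipsoid.
\end{theorem}

We work inside $L\subset\R^k$, where $A(x)=\int_{S^{k-1}}G$ is $k$ times the volume of the unit ball of the Hilbert metric of $L$.

\begin{lemma}\label{C2}
On every convex domain $L\subset\R^k$, the function $A$ is of class $C^2$.
\end{lemma}

\begin{proof}
As in \eqref{Ax}, $A_{x_i}=(k+1)\int P\,\partial_iG$. Differentiate once more and apply \eqref{parts} to $PG_{x_j}$:
\[
A_{x_ix_j}=(k+1)\int_{S^{k-1}}\big(P_{x_j}\,\partial_iG-\partial_iP\,G_{x_j}\big).
\]
This step uses only the homogeneities of $P$ and $G$, so it is valid for Lipschitz functions, in the sense of distributions, by approximation. The right side is continuous in $x$ by \eqref{funk} and dominated convergence.
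\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondeg}]
Let $\omega=A^{2/(k+1)}$. On a chord ending at $y_0$, let $\rho_\pm$ be the distances to the endpoints. The derivative of $\log(\rho_+\rho_-)$ along the chord is $-2P$, and that of $\log\omega$ is $-2\ip\ell v$. So the hypothesis says:
\begin{equation}\label{deg}
\omega/(\rho_+\rho_-)\ \text{is constant on every open chord of $L$ ending at $y_0$.}
\end{equation}
Under projective maps $A$ is multiplied by the Jacobian. Thus $\omega$ is naturally a function homogeneous of degree two on the cone over $L$ in $\R^{k+1}$. Condition \eqref{deg} says that $\omega(sY_0+tY)=st\,\omega(Y_0+Y)$ for $s,t>0$, where $Y_0$ and $Y$ represent the ends of such a chord. It is therefore projectively invariant. It also passes to limits of pairs $(L,y_0)$, because $A$ depends continuously on the domain.

Send a supporting hyperplane at $y_0$ to infinity, with $y_0$ in the vertical direction. Then $L=\{(w,z):w\in\Omega,\ z>\varphi(w)\}$, where $\varphi$ is a convex function on an open convex set $\Omega\subset\R^{k-1}$, and
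\[
\omega(w,z)=c(w)\,(z-\varphi(w)),\qquad c>0.
\]
By Lemma~\ref{C2}, $c$ and $\varphi$ are $C^2$.

Fix $w$. The affine map
\[
(w',z')\mapsto\big(w+\sqrt h\,w',\ \varphi(w)+\sqrt h\,D\varphi(w)w'+hz'\big)
\]
has determinant $h^{(k+1)/2}$. So the preimage of $L$ has $A=c(w)^{(k+1)/2}$ at the point $(0,1)$. As $h\to0$, these preimages converge to $\{z'>\frac12D^2\varphi(w)(w',w')\}$. If the Hessian were degenerate, the limit of the norms at $(0,1)$ would have a kernel, and $A$ would tend to infinity. Hence the Hessian is positive definite, and
\begin{equation}\label{MA}
c(w)^{k+1}\det D^2\varphi(w)=\kappa
\end{equation}
for a constant $\kappa>0$ depending only on $k$. In particular, {\it if \eqref{deg} holds, the other end of an open chord of $L$ from $y_0$ lies on no segment of $\partial L$.}

Next we show that $\Omega=\R^{k-1}$. Otherwise, take a line that meets $\Omega$ but is not contained in it, and let $\Pi$ be the vertical plane over this line. The planar domain $L\cap\Pi$ has a corner at $y_0$. Dilations at this corner, in a chart where it is finite, give points $x_i$ for which the pointed domains $(L\cap\Pi,x_i)$ converge, up to projective maps, to a pointed triangle. By Benz\'ecri's theorem \cite{Bz}, the projective group acts properly and cocompactly on pointed properly convex domains. So, after projective maps and along a subsequence, $(L,x_i,y_0,\Pi)$ converges to some $(L',x',y',\Pi')$, and by properness $L'\cap\Pi'$ is a triangle. The pair $(L',y')$ satisfies \eqref{deg}. A side of the triangle that does not contain $y'$ contradicts the statement in italics.

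Finally, let $x=(w,z)$, $x'=(w',z)$, and $\varepsilon>0$. Since $\Omega=\R^{k-1}$, we have $x-x'\in\varepsilon(L-x)$ for large $z$. Then $L-x'\subset(1+\varepsilon)(L-x)$, and so $A(x')\le(1+\varepsilon)^kA(x)$. Letting $z\to\infty$ and then $\varepsilon\to0$ gives $c(w')\le c(w)$. Thus $c$ is constant.

By \eqref{MA}, $\varphi$ is an entire convex $C^2$ function whose Hessian has constant positive determinant. Such a function is a quadratic polynomial, by the theorem of J\"orgens, Calabi, and Pogorelov (see \cite{CL}; the case $k=2$ is trivial). So $L$ is a paraboloid in this chart, and an ellipsoid in the original one.
\end{proof}

\section{Regularity of critical domains}\label{s-reg}

\begin{theorem}\label{reg}
If $K$ is critical and none of its hyperplane sections is an ellipsoid, then $\partial K$ is $C^\infty$.
\end{theorem}

We write $H^t$ for the $L^2$ Sobolev spaces and $\Psi^t$ for the pseudodifferential operators of order $t$ and type $(1,0)$. A distribution is {\it $H^t$ at a covector\/} $p$ if it is the sum of an element of $H^t$ and a distribution whose wave front set misses $p$. Equivalently, some operator in $\Psi^t$ that is elliptic at $p$ maps it into $L^2$. Besides the standard calculus \cite{H}, we use two groups of known facts.

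{\it The Funk transform.} Let $\gamma=(k-1)/2$. The transform $R$ is an isomorphism from even functions in $H^t(S)$ to even functions in $H^{t+\gamma}(S)$, and it commutes with the Laplacian $\Delta$ of $S$. On $S/\pm$ it is an elliptic Fourier integral operator. Its canonical transformation sends a covector $(v,\eta)$ to a covector based at $\pm\eta/|\eta|$. (See \cite{G}, \cite[Chapter 25]{H}, and the appendix of \cite{AMN}.) The spherical gradient of $\Hem h$ is $R(vh)$. Hence $\Hem$ maps $H^t$ to $H^{t+\gamma+1}$, and bounded functions to Lipschitz functions.

{\it Nonlinear estimates.} Products and smooth functions of bounded elements of $H^t$, $t\ge0$, satisfy Moser's estimates, which are linear in the $H^t$ norms. On a closed manifold, for $t\ge1$ and $Q$ in a bounded subset of $\Psi^t$,
\begin{equation}\label{KP}
\|Q(aw)-aQw\|_{L^2}\le C\big(\|a\|_{\rm Lip}\|w\|_{H^{t-1}}+\|a\|_{H^t}\|w\|_{L^\infty}\big).
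\end{equation}
This is Taylor's form of the Kato--Ponce and Coifman--Meyer inequalities \cite[\S\S3.1, 3.6]{T}.

We also need to compare the singularities of $\rho$ seen from different points. This is possible because $\rho$ is a ray transform of the indicator function $f$ of $K$. The following lemma is a variant of the familiar correspondence of singularities in X-ray tomography \cite{Q}.

\begin{lemma}\label{ray}
Let $t\ge1$ be an integer, and regard $\rho$ as a function on $K\times S$.
\begin{enumerate}
\item Let $r_0=\rho(x_0,v_0)$, $y_0=x_0+r_0v_0$, and let $\xi_0\in S$ be orthogonal to $v_0$. If $\rho$ is $H^t$ at $p=(x_0,v_0;\xi_0,r_0\xi_0)$, then $f$ is $H^{t-1/2}$ at $(y_0,\xi_0)$.
\item If $f$ is $H^{t-1/2}$ at every $(y,\xi)$ such that $y\in\partial K$ and $y+\xi^\perp$ meets $K$, then $\rho\in H^t_{\rm loc}(K\times S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\Subset K$ be open and $0<\delta<\operatorname{dist}(U,\partial K)$. Choose $\chi\in C_c^\infty(0,\infty)$, nonnegative and equal to one on $[\delta,\operatorname{diam}K]$. Put
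\[
Dg(x,v)=\int\chi(r)\,g(x+rv)\,dr .
\]
Then $\rho-Df$ is constant on $U\times S$. The Fourier transform of $Dg$ in $x$ is $\hat\chi(-\ip\zeta v)\hat g(\zeta)$. For any Schwartz function $q$ on the line,
\begin{equation}\label{strip}
\int_S|q(\ip\zeta v)|^2\,dv\le C(1+|\zeta|)^{-1}.
\end{equation}
Each derivative in $x$ or $v$ costs at most a factor $1+|\zeta|$, so $D$ maps $H^{t-1/2}(\R^n)$ to $H^t(\R^n\times S)$. By the rules for pull-backs and push-forwards, the wave front set of $Dg$ consists of covectors $(x,v;\zeta,r\zeta)$ with $\zeta\perp v$ and $(x+rv,\zeta)\in WF(g)$.

To prove (2), use a microlocal partition of unity to write $f=f_1+f_2$, where $f_1\in H^{t-1/2}$ and $WF(f_2)$ contains no $(y,\zeta)$ for which $y+\zeta^\perp$ meets $\overline U$. Then $Df_1\in H^t$, and $Df_2$ is smooth on $U\times S$.

To prove (1), let $x_0\in U$. Take smooth bump functions $a(v),\chi_1(r)\ge0$, positive at $v_0$ and $r_0$, and set
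\[
Bh(y)=\iint a(v)\chi_1(r)\,h(y-rv,v)\,dr\,dv .
\]
By \eqref{strip} and the Cauchy--Schwarz inequality, $B$ maps $H^t$ to $H^{t+1/2}$. If $(y,\zeta)\in WF(Bh)$, then $(y-rv,v;\zeta,r\zeta)\in WF(h)$ for some $(v,r)$ in the support of $a\chi_1$ with $v\perp\zeta$. For small enough supports, $BDf$ is therefore $H^{t+1/2}$ at $(y_0,\xi_0)$.

The operator $BD$ is the Fourier multiplier $\int_Sa(v)q(\ip\zeta v)\,dv$, where $q(\tau)=\hat\chi_1(\tau)\hat\chi(-\tau)$. This is a symbol of order $-1$, since angular derivatives fall on $a$ and the radial field replaces $q$ by $\tau q'$. Its principal part is
\[
\frac{2\pi}{|\zeta|}\Big(\int\chi\chi_1\Big)\,Ra(\zeta/|\zeta|),
\]
which is positive at $\xi_0$ because $v_0\perp\xi_0$. Hence $f$ is $H^{t-1/2}$ at $(y_0,\xi_0)$.
\end{proof}

The equation enters through the next lemma, which gains one derivative wherever the $S$-curvature is nonzero.

\begin{lemma}\label{gain}
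Let $K$ be critical, with $\rho\in H^s_{\rm loc}(K\times S)$ for an integer $s\ge1$. If $v_0\perp\xi_0$ and $\sigma(x_0,v_0,\xi_0)\ne0$, then $\rho$ is $H^{s+1}$ at the covector $p$ of Lemma~\ref{ray}.
\end{lemma}

\begin{proof}
Since $\sigma$ is continuous and odd in $v$, there are neighborhoods $U\Subset K$ of $x_0$ and $V\subset S$ of $\{\pm v_0\}$ such that $|\sigma(x,v,\xi_0)|\ge c>0$ on $U\times V$. We first work on $S$, with $x\in U$ fixed and constants independent of $x$. Put
\[
M=M(x)=1+\|\rho(x,\cdot)\|_{H^s(S)},\qquad u=\ip{\xi_0}{\nabla G}.
\]
Then $M\in L^2(U)$ and $u$ is odd. By \eqref{vector} and \eqref{crit},
\begin{equation}\label{lin}
R(Pu)=\sum_j\ell_j\,R(v_ju)\quad\text{almost everywhere on }S .
\end{equation}
Moser's estimates, the mapping properties of $R$ and $\Hem$, and \eqref{ell} give the following bounds:
\begin{itemize}
\item $P$ and $G$ are uniformly Lipschitz and $O(M)$ in $H^s$;
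\item $u$ and $\partial_iP\,\partial_jG$ are uniformly bounded and $O(M)$ in $H^{s-1}$;
\item $A$ and $\ell_j$ are uniformly Lipschitz and $O(M)$ in $H^{s+\gamma}$;
\item $R(v_ju)$ is uniformly bounded and $O(M)$ in $H^{s+\gamma-1}$.
\end{itemize}

The operator $W=(1-\Delta)^{\gamma/2}R$ is an automorphism of the even functions in $L^2(S)$. Fix $\theta>0$ with $n\theta\|W\|\|W^{-1}\|\le c/2$. As $\ell$ is even in $\xi$, there is a neighborhood $V'$ of $\{\pm\xi_0\}$ on which $|\ell(x,\cdot)-\ell(x,\xi_0)|\le\theta$ for all $x\in U$.

Choose $Q\in\Psi^s(S)$ elliptic at $(v_0,\xi_0)$, commuting with the antipodal map, and with microsupport in a small conic neighborhood of $\pm(v_0,\xi_0)$. By Egorov's theorem, $Q^\sharp=WQR^{-1}$ belongs to $\Psi^{s+\gamma}(S/\pm)$. If the neighborhood is small enough, the microsupports of $Q$ and $Q^\sharp$ lie over $V$ and $V'$, respectively. The operators $Q_\varepsilon=e^{\varepsilon\Delta}Q$ and $Q^\sharp_\varepsilon=e^{\varepsilon\Delta}Q^\sharp$, $0<\varepsilon\le1$, form bounded families in $\Psi^s$ and $\Psi^{s+\gamma}$. They satisfy $Q^\sharp_\varepsilon R=WQ_\varepsilon$.

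Set $z=Q_\varepsilon u$ and $Z_j=Q_\varepsilon^\sharp R(v_ju)$, which are smooth functions. Below, $O(M)$ refers to the $L^2$ norm and is uniform in $\varepsilon$. By pseudolocality, $z=O(M)$ outside $V$ and $Z_j=O(M)$ outside $V'$. Apply $Q^\sharp_\varepsilon$ to \eqref{lin}, and use \eqref{KP} with $t=s$ and with $t=s+\gamma$. We get
\[
W(Pz)=\sum_j\ell_jZ_j+O(M),\qquad Z_j=W(v_jz)+O(M).
\]
Subtracting $\sum_j\ell_j(x,\xi_0)Z_j$ from both sides of the first identity gives
\[
W\big(\sigma(x,\cdot,\xi_0)\,z\big)=\sum_j\big(\ell_j-\ell_j(x,\xi_0)\big)Z_j+O(M).
\]
Therefore
\[
c\|z\|_{L^2}\le n\theta\|W^{-1}\|\|W\|\,\|z\|_{L^2}+CM\le\tfrac c2\|z\|_{L^2}+CM .
\]
Letting $\varepsilon\to0$ and integrating the square over $x$, we conclude that $Qu\in L^2(U\times S)$.

We now work on $U\times S$. The map $G\mapsto Qu$ is an operator of order $s+1$ in $v$, elliptic at $(v_0,\xi_0)$. The $v$-component of $p$ is $r_0\xi_0\ne0$. So composing this map with a microlocal cutoff near $p$ gives a pseudodifferential operator on $U\times S$ that is elliptic at $p$ (see \cite[\S18.1]{H}). Thus $G$ is $H^{s+1}$ at $p$.

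The function $G$ involves both ends of a chord, and it remains to separate them. By \eqref{funk}, $\nabla_xF+F_-\nabla F=F\nabla F_+$. Equivalently,
\[
\nabla\rho=\frac{\rho^2}{kG}\,\big(\nabla_xG+F_-\nabla G\big).
\]
The coefficients on the right are locally Lipschitz and locally in $H^s$. The first derivatives of $G$ are locally bounded, locally in $H^{s-1}$, and $H^s$ at $p$. Applying \eqref{KP} to an operator of order $s$ microsupported near $p$, we see that $\nabla\rho$ is $H^s$ at $p$. Since the $v$-component of $p$ is nonzero, $\rho$ is $H^{s+1}$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
The function $\rho$ is locally Lipschitz, so it lies in $H^1_{\rm loc}(K\times S)$. Suppose that it lies in $H^s_{\rm loc}$. Let $y_0\in\partial K$, and let $y_0+\xi_0^\perp$ meet $K$. This section is not an ellipsoid. By Theorem~\ref{nondeg} it contains a point $x_0$ with $\sigma(x_0,v_0,\xi_0)\ne0$, where $v_0$ is the direction from $x_0$ to $y_0$. By Lemma~\ref{gain} and Lemma~\ref{ray}(1), $f$ is $H^{s+1/2}$ at $(y_0,\xi_0)$. As $(y_0,\xi_0)$ was arbitrary, Lemma~\ref{ray}(2) gives $\rho\in H^{s+1}_{\rm loc}$. By induction $\rho$ is $C^\infty$, and hence so is $\partial K$.
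\end{proof}

\section{Rigidity and Crofton formulas}\label{s-end}

\begin{theorem}\label{rigid}
Every critical domain in $\R^n$, $n\ge3$, is an ellipsoid.
\end{theorem}

\begin{proof}
Suppose that $K$ is critical and not an ellipsoid. By Theorem~\ref{one} it has no ellipsoidal section, so $\partial K$ is $C^\infty$ by Theorem~\ref{reg}. The Gaussian curvature is positive near a point of $\partial K$ farthest from the origin. This contradicts Proposition~\ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The Hilbert geometry of an ellipsoid is hyperbolic space, where the nearest-point projection onto a $k$-plane does not increase distances. So (1) implies (2). Clearly (2) implies (3).

Assume (3). The section of $K$ by a $(k+1)$-plane, with its own Hilbert metric, is isometrically embedded in $K$, and its compactly supported vector fields extend to $K$. By Fubini's theorem, in almost every such section almost every hyperplane is extremal. These sections are critical, so they are ellipsoids by Theorem~\ref{rigid}. By continuity all $(k+1)$-dimensional sections are ellipsoids, and then so is $K$ \cite[\S16]{Bu3}.
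\end{proof}

For smooth integrands, the link between extremal hyperplanes and Crofton formulas is due to Gelfand, Smirnov, \'Alvarez Paiva, and Fernandes (see \cite[Section 5]{AB}). The direction we need requires no smoothness.

\begin{corollary}
Let $K\subset\R^n$, $n\ge3$, be a convex domain. Suppose that there is a locally finite signed measure $\mu$ on the lines meeting $K$ such that the Hausdorff area of every compact piece $Y\subset K$ of a hyperplane equals $\int\#(l\cap Y)\,d\mu(l)$. Then $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
Let $v_l$ be a unit vector along $l$, and let $\psi\in C_c^\infty(K)$. Integrating the formula over the hyperplanes orthogonal to $\xi$ gives
\[
\int_K\psi(x)\,\Phi(x,\xi)\,dx=\int|\ip\xi{v_l}|\Big(\int_l\psi\Big)d\mu(l).
\]
Replace $\psi$ by $\psi_{x_i}$, take the distributional derivative in $\xi_i$, and sum over $i$. The right side vanishes, because $\int_l\ip{v_l}{\nabla_x\psi}=0$. This is \eqref{EL}. The hypothesis is projectively invariant, so $K$ is critical and Theorem~\ref{rigid} applies.
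\end{proof}

Theorem~\ref{formula} holds for all projective metrics, but our rigidity arguments use either rotational symmetry or the identities \eqref{funk}. They leave the following question open.

\begin{problem}
If all hyperplanes are extremal for the Hausdorff measure of a smooth projective Finsler metric in dimension at least three, must the metric be Riemannian or locally isometric to a normed space?
\end{problem}

\end{document}
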